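\documentclass[twoside,10pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\demo}{\noindent{\bf Proof. }}
\newcommand{\QED}{\hfill$\square$\medskip}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cF}{{\mathcal F}}
\DeclareMathOperator{\low}{low}
\DeclareMathOperator{\ini}{in}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\begin{document}

\title{\bf Cohen-Macaulayness of special fiber rings\\ with many relations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $I$ be an ideal of a Noetherian local ring, minimally generated by $n$ elements and of analytic spread $\ell$. Corso, Ghezzi, Polini and Ulrich showed that, under an intersection condition on $I^t$, the special fiber ring $\cF$ of $I$ is Cohen-Macaulay if it has at most $\min\{2,n-\ell\}$ generating relations in degrees $\le t$. We extend their theorem to any number $m$ of relations and determine how fast $n-\ell$ has to grow with $m$. In residue characteristic zero or greater than $t$ the answer is $m^{\alpha_t}$ up to logarithmic factors, where $\alpha_t=1,\frac32,2,3,4,6,8,12,\ldots$ for $t=2,3,4,\ldots$. The exponent cannot be lowered even when the associated graded ring is Cohen-Macaulay. In every characteristic we allow $n-\ell$ relations provided at most two of them have degree $<t$, and both numbers are best possible. We also treat the quotients of the Rees algebra by ideals primary to the maximal ideal.
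\end{abstract}

\section{Introduction}

Throughout, $(R,\m)$ is a Noetherian local ring whose residue field $k$ is infinite, and $I$ is a proper ideal. We consider the blowup algebras
\[
\cR=\bigoplus_{j\ge0}I^j,\qquad \cG=\cR/I\cR,\qquad \cF=\cR/\m\cR,
\]
and more generally $\cR/K\cR$ for an $\m$-primary ideal $K$. We write $n=\mu(I)$ for the minimal number of generators of $I$, $\ell=\dim\cF$ for its {\it analytic spread}, $r$ for its {\it reduction number} and $g$ for its height. A minimal generating set of $I$ gives a presentation
\[
\cR/K\cR=S/Q,\qquad S=(R/K)[T_1,\ldots,T_n].
\]
The members of a minimal homogeneous generating set of $Q$ are the {\it generating relations} of $\cR/K\cR$. The height of $Q$ is the {\it second analytic deviation} $n-\ell$.

The Cohen-Macaulay property of the {\it special fiber ring} $\cF$ was first studied for ideals of reduction number one, by Huneke and Sally \cite{HS} and by Shah \cite{Sh}. H\"ubl and Huneke \cite{HuHu} dealt with any reduction number in analytic deviation one, assuming that there are no relations in degrees $\le r$. Corso, Ghezzi, Polini and Ulrich \cite{CGPU} unified these results, and others from \cite{CZ,HK}, by means of the following condition. Here $t$ is a positive integer, $a_1,\ldots,a_\ell$ are general elements of $I$, and $\fa_i=(a_1,\ldots,a_i)$:
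\[
t\ge r\quad\text{and}\quad(\fa_iI^{t-1}:a_{i+1})\cap I^t=\fa_iI^{t-1}\ \text{ for }0\le i\le\ell-1. \tag{$A_t$}
\]
Assuming $(A_t)$, their main theorem \cite[2.2]{CGPU} says that $\cF$ is Cohen-Macaulay if it has at most $\min\{2,n-\ell\}$ generating relations in degrees $\le t$, and that $\cR/K\cR$ is Cohen-Macaulay if it has none. An example of D'Anna, Guerrieri and Heinzer with $n-\ell=2$ shows that three relations can be too many \cite[2.6]{CGPU}. Subsequent work has produced criteria in terms of minimal reductions and residual properties \cite{Vi,Mo} and extensions to modules \cite{Co}. As far as we know, the count of relations has not been improved.

Our aim is to find what happens with any number $m$ of relations. The proof in \cite{CGPU} applies whenever the relations of degrees $\le t$ define a ring of depth at least $\ell$. Hence the solution of Stillman's conjecture \cite{AH} implies that $\cF$ is Cohen-Macaulay once $n-\ell$ exceeds some function of $m$ and $t$. However, the explicit bounds of \cite{CLM} involve iterated Knuth arrows. We will see that the true threshold is a power of $m$, up to logarithmic factors, and we will compute the exponent.

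\medskip

The paper is arranged as follows. In Section 2 we show that, under $(A_t)$, the Cohen-Macaulayness of $\cR/K\cR$ is equivalent to a condition in degrees $\le t$. We deduce that $\cF$ is Cohen-Macaulay if it has at most $n-\ell$ generating relations in degrees $\le t$, no more than two of them in degrees $<t$. For arbitrary $K$, any number of relations is allowed once $n-\ell$ exceeds an explicit bound (see Theorem~\ref{linear}). These statements hold in all characteristics and contain \cite[2.2]{CGPU}.

Section 3 is devoted to the main result. For $t\ge2$ put
\[
\alpha_t=\begin{cases}2^i&\text{if }t=2i+2,\\ 3\cdot2^{i-1}&\text{if }t=2i+3.\end{cases}
\]
Suppose that $(A_t)$ holds and that $k$ has characteristic zero or greater than $t$. If $\cF$ has at most $m\ge2$ generating relations in degrees $\le t$, then $\cF$ is Cohen-Macaulay as soon as
\[
n-\ell\ \ge\ C\,m^{\alpha_t}(\log_2m)^C,
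\]
where $C$ depends only on $t$ (see Theorem~\ref{main}). The proof bounds the number of variables in the low degree generators of a generic initial ideal, by constructing elements of the inverse system that have few linearly independent derivatives. The closest earlier result of this kind is due to Caviglia and De Stefani \cite{CD}, who bound projective dimension in terms of the number of generators and a socle degree (see Remark~\ref{socle}).

In Section 4 we prove that $\alpha_t$ is optimal for every $t$ (see Theorem~\ref{sharp}). The examples are $\m$-primary ideals of one-dimensional Cohen-Macaulay rings, with $\cG$ Cohen-Macaulay. We leave two points open: whether the logarithmic factor is needed for $t\ge3$, and whether the same exponent suffices when $t\ge3$ and $0<\operatorname{char}k\le t$.

\section{Testing the Cohen-Macaulayness of $\cR/K\cR$ in low degrees}

A property holds for {\it general} elements if it holds whenever the residues of their coefficients lie in a suitable dense open subset of an affine space over $k$. In particular $I^{r+1}=\fa_\ell I^r$ by \cite[8.6.6]{SH}. We write $\lambda$ for length, $H_i(y;-)$ for Koszul homology, and $Q_{\le j}$ for the ideal generated by the forms of degrees $\le j$ in $Q$.

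Let $B$ be a standard graded algebra. We call a sequence of linear forms $y=y_1,\ldots,y_d$ {\it $t$-regular} on $B$ if $H_1(y;B)_j=0$ for $j\le t$. This depends only on the components of $B$ of degrees $\le t$, and it is unaffected by invertible linear changes of $y$. For $y'=y_1,\ldots,y_{d-1}$ there are exact sequences
\begin{equation}\label{kos}
H_1(y';B)_{j-1}\to H_1(y';B)_j\to H_1(y;B)_j\stackrel{\delta}{\to}[B/(y')]_{j-1}\stackrel{y_d}{\to}[B/(y')]_j.
\end{equation}
Thus $y$ is $t$-regular if and only if, for every $i<d$, multiplication by $y_{i+1}$ is injective on $B/(y_1,\ldots,y_i)$ in degrees $\le t-1$. We begin with a lemma on such sequences.

\begin{Lemma}\label{prep}
Let $B$ be a standard graded algebra over an Artinian local ring $(A,\m_A)$ with infinite residue field $k$.
\begin{itemize}
\item[$(a)$] Let $y=y_1,\ldots,y_d$ be $j$-regular, and assume $w=\lambda(H_1(y;B)_{j+1})\le d$. After an invertible linear change of $y$, the sequence $y_1,\ldots,y_{d-w}$ is $(j+1)$-regular.
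\item[$(b)$] If $B$ has a $t$-regular sequence of length $d$, then $d$ general linear forms are $t$-regular.
\end{itemize}
\end{Lemma}
\demo $(a)$ By (\ref{kos}), $H_1(y';B)_{j+1}$ is the kernel of $\delta$ on $H_1(y;B)_{j+1}$. By induction it therefore suffices, when $w>0$, to change $y$ so that $\delta\ne0$.

Take a nonzero class in $H_1(y;B)_{j+1}$ and represent it by a cycle $(b_1,\ldots,b_d)$ with all $b_i\in(y)^e\cap B_j$ and $e\le j$ maximal. Write $b_i=F_i(y)$, where $F_i$ is a form of degree $e$ in variables $X_1,\ldots,X_d$ with coefficients in $B_{j-e}$. Then $\sum X_iF_i$ is nonzero in $(B/(y))[X]$. Otherwise $(F_i)$ would be a Koszul boundary for $X$ over that ring, and subtracting a lift of this boundary would increase $e$.

Since $k$ is infinite, there is $\xi=(\xi_1,\ldots,\xi_{d-1},1)\in A^d$ with $b=\sum\xi_iF_i(\xi)\notin(y)$. Replace $y_i$ by $y_i-\xi_iy_d$ for $i<d$. Now $\delta$ sends our class, up to sign, to $\sum\xi_ib_i\equiv y_d^eb$ modulo $(y')$. This is nonzero, because $y_d$ acts injectively on $B/(y')$ in degrees $<j$.

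$(b)$ Let $T_1,\ldots,T_n$ generate $B_1$. Set $z_i=\sum_hY_{ih}T_h\in B[Y]$ with new variables $Y_{ih}$ of degree zero, and consider the finite $A[Y]$-modules
\[
M_{i,j}=[B[Y]/(z_1,\ldots,z_i)]_j\qquad(0\le i\le d,\ j\le t).
\]
Fix $\eta\in A^{dn}$ and localize at ${\mathfrak n}=(\m_A,Y-\eta)$. The sequence $Y-\eta$ is regular on each $M_{0,j}$, where we count any sequence as regular on the zero module. A map between finite modules on which $Y-\eta$ is regular is injective modulo $Y-\eta$ if and only if it is injective and $Y-\eta$ is regular on its cokernel. By induction on $i$, the specialization of $z_1,\ldots,z_d$ at $\eta$ is therefore $t$-regular if and only if, at ${\mathfrak n}$, all the maps $z_{i+1}\colon M_{i,j-1}\to M_{i,j}$ are injective and $Y-\eta$ is regular on all the $M_{i,j}$.

By assumption the maps are injective at one point, hence on a dense open subset of $\operatorname{Spec}A[Y]$. On a smaller one the $k[Y]$-modules $\m_A^eM_{i,j}/\m_A^{e+1}M_{i,j}$ are locally free, and there the second requirement holds as well. \QED

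The implication $(ii)\Rightarrow(i)$ below is implicit in the proof of \cite[2.2]{CGPU}, and our first step is a variant of \cite[2.1]{CGPU}. For other uses of Koszul homology in this context see \cite{CZ,DC}.

\begin{Proposition}\label{crit}
Assume $(A_t)$ and let $K$ be an $\m$-primary ideal. The following are equivalent:
\begin{itemize}
\item[$(i)$] $\cR/K\cR$ is Cohen-Macaulay;
\item[$(ii)$] the images of $a_1,\ldots,a_\ell$ in $I/KI$ are $t$-regular on $\cR/K\cR$;
\item[$(iii)$] $S/Q_{\le t}$ has a $t$-regular sequence of length $\ell$.
\end{itemize}
\end{Proposition}
\demo The images of $a=a_1,\ldots,a_\ell$ form a system of parameters, so $(i)$ implies $(ii)$. Conditions $(ii)$ and $(iii)$ are equivalent by Lemma~\ref{prep}$(b)$. To prove that $(ii)$ implies $(i)$ we first check that
\begin{equation}\label{inter}
\fa_iI^{t-1}\cap I^j=\fa_iI^{j-1}\qquad\text{for }0\le i\le\ell\text{ and }j\ge t.
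\end{equation}
This is clear for $j=t$, and for $i=\ell$ since $t\ge r$. We use increasing induction on $j$ and decreasing induction on $i$. Let $j>t$, $i<\ell$, and let $x$ belong to the left hand side. Then $x=x'+a_{i+1}z$ with $x'\in\fa_iI^{j-1}$ and $z\in I^{j-1}$. By $(A_t)$ we have $z\in\fa_iI^{t-1}\cap I^{j-1}=\fa_iI^{j-2}$, which proves (\ref{inter}).

From $(A_t)$ and (\ref{inter}) we obtain $(\fa_iI^j:a_{i+1})\cap I^j=\fa_iI^{j-1}$ for $j\ge t$. View the $a_i$ as linear forms of $\cR$. Then (\ref{kos}) gives $H_1(a;\cR)_j=0$ for $j>t$. In these degrees we also have $H_0(a;K\cR)_j=KI^j/\fa_\ell KI^{j-1}=0$. Hence $H_1(a;\cR/K\cR)_j=0$ for $j>t$. By $(ii)$ the same holds for $j\le t$, so $a$ is a regular sequence on $\cR/K\cR$. \QED

\begin{Theorem}\label{linear}
Assume $(A_t)$ and let $K$ be an $\m$-primary ideal. Then $\cR/K\cR$ is Cohen-Macaulay in each of the following cases:
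\begin{itemize}
\item[$(i)$] $K=\m$, and $\cF$ has at most $n-\ell$ generating relations in degrees $\le t$, at most two of which have degree $<t$;
\item[$(ii)$] there are no relations in degrees $<t$, and $\lambda(Q_t)\le n-\ell$;
\item[$(iii)$] there are at most $m\ge1$ generating relations in degrees $\le t$, and $n-\ell\ge(2m\,\lambda(R/K))^{t!}$.
\end{itemize}
\end{Theorem}
\demo Let $y$ be a regular sequence of $d$ linear forms on $S/Q_{\le t-1}$. It is $(t-1)$-regular on $S/Q$, and $H_1(y;S/Q)_t$ embeds in
\[
H_0(y;Q/Q_{\le t-1})_t=[Q/Q_{\le t-1}]_t.
\]
By Lemma~\ref{prep}$(a)$ and Proposition~\ref{crit}, $S/Q$ is Cohen-Macaulay provided that $d-\lambda([Q/Q_{\le t-1}]_t)\ge\ell$. In case $(ii)$ we take $d=n$. In case $(i)$ we can take $d=n-\mu(Q_{\le t-1})$, since $S/Q_{\le t-1}$ has projective dimension $\mu(Q_{\le t-1})\le2$. The length above is then the number of generating relations of degree $t$.

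For $(iii)$ set $\lambda=\lambda(R/K)$ and $v_j=(2m\lambda)^{j!}$. We claim that for $1\le j\le t$ some $n-v_j$ members $y$ of a basis of $S_1$ are $j$-regular on $S/Q$. For $j=1$ apply Lemma~\ref{prep}$(a)$ to $T_1,\ldots,T_n$, noting that $H_1(T;S/Q)_1=Q_1$ has length at most $m\lambda$. Suppose that $y$ has been found for some $j<t$. Then $H_1(y;S/Q)=\operatorname{Tor}_1^S(S/(y),S/Q)$ embeds in $Q/(y)Q$, so in degree $j+1$ it has length at most $m\lambda v_j^{\,j}$. Since
\[
v_j+m\lambda v_j^{\,j}\le(2m\lambda)^{1+j\cdot j!}\le v_{j+1},
\]
Lemma~\ref{prep}$(a)$ gives the claim for $j+1$. Now apply Proposition~\ref{crit}. \QED

\begin{Remark}\label{when}
{\rm Recall that $I$ satisfies $G_\ell$ if $\mu(I_{\mathfrak p})\le\dim R_{\mathfrak p}$ for all primes ${\mathfrak p}\supset I$ of height less than $\ell$. The proofs of \cite[2.5, 3.1, 2.10]{CGPU} establish $(A_t)$, for a positive integer $t\ge r$, in each of the following situations:
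\begin{itemize}
\item[$(a)$] $\ell=\operatorname{grade}I$ and $\operatorname{grade}\cG_+\ge\ell-1$;
\item[$(b)$] $\cG$ is Cohen-Macaulay, $I$ satisfies $G_\ell$, and $t\ge\ell-g$;
\item[$(c)$] $R$ is Cohen-Macaulay, $I$ satisfies $G_\ell$, $t=\ell-g+1$, and one has $\operatorname{depth}R/I^j\ge\dim R/I-j+1$ for $1\le j\le\ell-g$.
\end{itemize}}
\end{Remark}

\begin{Corollary}\label{two}
Assume $(A_2)$; for instance, let $I$ be $\m$-primary with $r\le2$ and $\cG$ Cohen-Macaulay. If $\mu(I^2)\ge\binom n2+\ell$, then $\cF$ is Cohen-Macaulay.
\end{Corollary}
\demo The ring $\cF$ has no linear relations, and it has $\binom{n+1}2-\mu(I^2)\le n-\ell$ quadratic ones. \QED

The number $n-\ell$ in Theorem~\ref{linear}$(i)$ cannot be increased (see Example~\ref{exlinear}). Neither can the number two.

\begin{Example}
{\rm Let $B=k[x,y,u,v]/(x^2,y^2,xu+yv,v^4,xv^3)$, let $R$ be its localization at the homogeneous maximal ideal, and let $I=\m$. Sorting by the degree in $x,y$ shows that, as a $k[u,v]$-module,
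\[
B\cong k[u,v]/(v^4)\ \oplus\ (u,v)/(v^4)\ \oplus\ k\,xy.
\]
Hence $\ell=1$ and $0:a_1=k\,xy$. Also $\m^4=u\m^3$, so $(A_3)$ holds. The ring $\cF=B$ has $3=n-\ell$ generating relations in degrees $\le3$, yet it has depth zero.}
\end{Example}

\section{The number of relations of $\cF$ versus the second analytic deviation}

We now come to the main result.

\begin{Theorem}\label{main}
For every $t\ge2$ there is a constant $C=C(t)$ with the following property. Let $R$ be a Noetherian local ring with infinite residue field of characteristic zero or greater than $t$. Let $I$ be an ideal with minimal number of generators $n$ and analytic spread $\ell$. Assume that
\begin{itemize}
\item[$(a)$] $I$ satisfies $(A_t)$;
\item[$(b)$] $\cF$ has at most $m$ generating relations in degrees $\le t$, where $m\ge2$ and
\[
n-\ell\ \ge\ C\,m^{\alpha_t}(\log_2m)^C.
\]
\end{itemize}
Then $\cF$ is Cohen-Macaulay.
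\end{Theorem}

In this section $a\lesssim b$ means that $a\le C(\log_2m)^C\,b$ for some $C$ depending only on $t$. The theorem will follow from a statement about polynomial rings.

\begin{Proposition}\label{gin}
Let $t,m\ge2$ and let $k$ be an infinite field of characteristic zero or greater than $t$. Let $Q\ne0$ be an ideal of $S=k[x_1,\ldots,x_n]$ generated by at most $m$ forms of degrees between $2$ and $t$. Let $L$ be its generic initial ideal for the reverse lexicographic order with $x_1>\cdots>x_n$. Then the minimal generators of $L$ of degrees $\le t$ involve only $x_1,\ldots,x_N$, for some $N\lesssim m^{\alpha_t}$.
\end{Proposition}

The proof requires some notation and two lemmas. Choose coordinates so that $L=\ini(Q)$. The ideal $L$ is Borel-fixed. By our assumption on the characteristic it is therefore {\it strongly stable in degrees $\le t$}: if a monomial $ux_c\in L$ has degree at most $t$ and $b<c$, then $ux_b\in L$ \cite[15.20, 15.23]{E}. Moreover, by \cite[15.12]{E},
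\begin{equation}\label{revlex}
\ini(Q+(x_{c+1},\ldots,x_n))=L+(x_{c+1},\ldots,x_n).
\end{equation}

For $0\le j<t$ and $1\le c\le n$ set
\[
E_j(c)=\{\,w\text{ a monomial of degree $j$ in }x_1,\ldots,x_c\ :\ w\notin L,\ \ wx_c^{t-j}\in L\,\}.
\]
Let $E_j(c)=\emptyset$ for $c>n$, and write $\tau_j(c)=|E_j(c)|$. For $1\le j\le t$ define
\[
\Gamma_j=\bigcup_c\,\{wx_c:w\in E_{j-1}(c)\},\qquad N_j=\max\{c:E_i(c)\ne\emptyset\text{ for some }i<j\},
\]
and let $N_0=0$. The $N_j$ are nondecreasing, and $N_1\ge1$ as $x_1^t\in L$. The monomials in $\Gamma_j$ involve only the first $N_j$ variables.

The set $\Gamma_j$ contains every minimal generator of $L$ of degree $j$. By strong stability it also contains every $E_j(c)$ if $j<t$. In both cases one splits off a variable of largest index. Using strong stability once more we obtain
\begin{equation}\label{mono}
E_j(c)\subset E_j(b)\qquad\text{whenever }1\le j<t\text{ and }N_j\le b\le c.
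\end{equation}
To prove Proposition~\ref{gin} it suffices to show that $N_t\lesssim m^{\alpha_t}$.

We use Macaulay's inverse systems. Let $S$ act on $P=k[X_1,\ldots,X_n]$ by differentiation, $x_i\circ F=\partial F/\partial X_i$, and let $Q^\perp=\{F:Q\circ F=0\}$. In degrees $j\le t$ the pairing between $S_j$ and $P_j$ is perfect, so $F\in P_j$ lies in $Q^\perp$ if and only if $Q_j\circ F=0$.

For a monomial $u\in S$ let $u^*\in P$ be the monomial with the same exponents. For a nonzero form $F\in P$ let $\low(F)$ be the smallest monomial $u$ such that $u^*$ occurs in $F$. This is multiplicative in $F$. If $f$ and $F$ are nonzero forms of the same degree $j\le t$, then
\begin{equation}\label{tri}
f\circ F=0\ \text{ if }\ini(f)<\low(F),\qquad f\circ F\ne0\ \text{ if }\ini(f)=\low(F).
\end{equation}
In particular $\low(F)\notin L$ if $F\in Q^\perp$.

For real $c\ge0$ let $V(c)$ be the span of the $X_i$ with $i\le c$, and write $V_j=V(N_j)$. A product of subspaces of $P$ means the span of all products of their elements, and an empty product is $k$.

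\begin{Lemma}\label{lift}
One can choose forms $\phi_w\in Q^\perp$ with $\low(\phi_w)=w$, for all $w$ in the sets $E_j(c)$, so that the following holds. For $\gamma=wx_c\in\Gamma_j$ with $w\in E_{j-1}(c)$ put $\psi_\gamma=\phi_wX_c$, and define
\[
W_0=k,\qquad W_j=W_{j-1}V_{j-1}+\langle\psi_\gamma:\gamma\in\Gamma_j\rangle\quad(1\le j\le t).
\]
Then $\phi_w\in W_j$ whenever $\deg w=j$. Furthermore $\phi_w=w^*$ if $\deg w\le1$.
\end{Lemma}
\demo Set $\phi_1=1$. Let $j\ge1$ and assume that the forms have been chosen in degrees $<j$. Then $W_j$ is defined, $\low(\psi_\gamma)=\gamma$, and
\begin{equation}\label{crude}
W_j\subset W_{j-1}V_j\subset V_1\cdots V_j.
\end{equation}
We claim that
\begin{equation}\label{error}
f\circ W_j\subset V_e\cdots V_{j-1}\qquad\text{for }f\in Q_e\text{ and }1\le e\le j.
\end{equation}
This is trivial for $e=j$. For $e<j$ we use induction on $j$ and the identity
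\[
f\circ(FX_c)=(f\circ F)X_c+\frac{\partial f}{\partial x_c}\circ F.
\]
The space $W_j$ is spanned by products $FX_c$ with $F\in W_{j-1}$ and either $c\le N_{j-1}$ or $F\in Q^\perp$. The first summand lies in $V_e\cdots V_{j-1}$ by induction in the former case, and it vanishes in the latter. The second summand is a derivative of order $e-1$ of an element of $V_1\cdots V_{j-1}$. It lies in $V_e\cdots V_{j-1}$ because the $V_i$ increase. This proves (\ref{error}).

For every monomial $u\in L$ of degree $j$ fix a factorization $u=\gamma v$, where $\gamma$ is a minimal generator of $L$, say of degree $e$. Choose $f\in Q_e$ with $\ini(f)=\gamma$ and put $h_u=vf$. The forms $h_u$ are a basis of $Q_j$.

Call $u$ {\it active} if $v^*\in V_e\cdots V_{j-1}$. Since this space is spanned by monomials, (\ref{error}) shows that $h_u\circ W_j=0$ when $u$ is not active. When $u$ is active, the form $F_u=\psi_\gamma v^*$ lies in $W_eV_e\cdots V_{j-1}\subset W_j$, and $\low(F_u)=u$.

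Now let $j<t$ and $w\in E_j(c)\subset\Gamma_j$. By (\ref{tri}) the matrix $(h_u\circ F_{u'})$, indexed by the active monomials greater than $w$, is triangular with nonzero diagonal entries. Hence there are scalars $c_u$ such that
\[
\phi_w=\psi_w+\sum_{u>w,\ u\text{ active}}c_uF_u\ \in W_j
\]
is annihilated by $h_u$ for every active $u>w$. We have $\low(\phi_w)=w$, so $\phi_w$ is also annihilated by $h_u$ for $u<w$. As $w\notin L$, and as the remaining $h_u$ annihilate all of $W_j$, it follows that $\phi_w\in Q^\perp$. For $j=1$ the sum is empty and $\phi_w=w^*$. \QED

Write $\Phi_j(c)=\langle\phi_w:w\in E_j(c)\rangle$. This is a subspace of $W_j$ of dimension $\tau_j(c)$. By a {\it box} we mean a product $U_1\cdots U_j$ of subspaces of $P_1$; its {\it volume} is $\prod\dim U_i$. The next lemma rests on a count of unknowns and equations in the manner of Golod and Shafarevich.

\begin{Lemma}\label{count}
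Let $1\le j<t$. If $\Phi_j(c)$ is contained in a sum of $\nu$ boxes of degree $j$, each of volume at most $\Pi$, then
\[
c^2\,\tau_j(c)\le(t\,4^t\nu)^2\,m^2\,\Pi.
\]
\end{Lemma}
\demo We may assume $\tau=\tau_j(c)>0$. Let $D$ be the dimension of $S\circ\Phi_j(c)$, the space of derivatives of all orders. It suffices to prove that
\begin{equation}\label{both}
c\,\tau\le t\,2^t\,mD\qquad\text{and}\qquad D\le2^t\nu\sqrt{\tau\Pi}.
\end{equation}

Set $e=t-j$. Let $w\in E_j(c)$ and let $v$ be a monomial of degree $e$ in $x_1,\ldots,x_c$. Then $\low(\phi_wv^*)=wv$ lies in $L$ by strong stability. A monomial of degree $t$ has at most $2^t$ divisors. We can therefore select at least $2^{-t}\tau\binom{c+e-1}{e}$ of these products with pairwise distinct values of $\low$. Their span meets $Q^\perp$ only in zero, so the map $F\mapsto(f\circ F)_f$, where $f$ runs over the generators of $Q$, is injective on it.

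On the other hand $f\circ\phi_w=0$. Thus the Leibniz rule shows that
\[
f\circ(\phi_wv^*)\in(S\circ\Phi_j(c))\cdot k[X_1,\ldots,X_c]_{\le e-1}.
\]
Consequently
\[
2^{-t}\tau\binom{c+e-1}{e}\le mD\binom{c+e-1}{e-1}.
\]
The ratio of the two binomial coefficients is $c/e$, and the first inequality in (\ref{both}) follows.

For the second one, decompose a basis of $\Phi_j(c)$ along the $\nu$ boxes. It is then enough to show that the derivatives of $\tau$ elements of one box $U_1\cdots U_j$ span a space of dimension at most $2^j\sqrt{\tau\Pi}$. Lift these elements to tensors in $U_1\otimes\cdots\otimes U_j$. By the Leibniz rule, each derivative is a sum of terms indexed by the subsets $\Sigma\subset\{1,\ldots,j\}$. The term for $\Sigma$ is the image in $P$ of the contraction of one of the tensors with a linear functional on $\bigotimes_{i\in\Sigma}U_i$. For fixed $\Sigma$ these contractions span a space of dimension at most
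\[
\min\Big\{\tau\prod_{i\in\Sigma}\dim U_i,\ \prod_{i\notin\Sigma}\dim U_i\Big\}\le\sqrt{\tau\Pi}.
\]
Summing over $\Sigma$ completes the proof. \QED

\noindent{\bf Proof of Proposition~\ref{gin}.} We say that a space of forms {\it has size $\Pi$} if it is contained in a sum of $\nu\lesssim1$ boxes, each of volume $\lesssim\Pi$. For even $j=2i+2\le t$ put $M=m^{3\cdot2^i}$. We prove by induction on $i$ that
\begin{equation}\label{ind}
N_j\lesssim M^{1/3}\qquad\text{and}\qquad W_j\text{ has size }M/m^2.
\end{equation}

Let $j=2$. Suppose that $x_bx_c^{t-1}\in L$ with $b\le c$. By strong stability $L$ contains at least $bc^{t-1}/t!$ monomials of degree $t$ in $x_1,\ldots,x_c$. By (\ref{revlex}) their number is at most the dimension of the image of $Q_t$ in $k[x_1,\ldots,x_c]$, which is at most $mc^{t-2}$. Thus $bc\le t!\,m$. In particular $N_1^2\le t!\,m$ and $N_2\le t!\,m$, and
\[
W_2\subset\langle X_bX_c:bc\le t!\,m\rangle\subset\sum_{1\le2^h\le t!\,m}V(2^{h+1})\,V(t!\,m/2^h).
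\]
This proves (\ref{ind}) for $j=2$.

Now assume (\ref{ind}) for an even $j<t$. Lemma~\ref{count} gives
\begin{equation}\label{odd}
c^2\tau_j(c)\lesssim M\ \text{ for all }c,\qquad\text{and hence}\qquad N_{j+1}\lesssim M^{1/2}.
\end{equation}

Suppose further that $j+2\le t$. Fix $c$ with $\tau=\tau_{j+1}(c)>0$ and set
\[
b=\max\{N_j,\lceil(\tau M)^{1/3}\rceil\}\lesssim(\tau M)^{1/3}.
\]
The definition of $W_{j+1}$ and (\ref{mono}) show that
\[
W_{j+1}\subset W_jV(b)+\Phi_j(b)P_1.
\]
Expressing a basis of $\Phi_{j+1}(c)$ in this way requires at most $\tau\,\tau_j(b)$ linear forms in the second summand. Let $U_c$ be spanned by these forms and by $V(b)$. Then, using (\ref{odd}),
\[
\Phi_{j+1}(c)\subset W_jU_c,\qquad\dim U_c\lesssim b+\tau M/b^2\lesssim(\tau M)^{1/3}.
\]
A second application of Lemma~\ref{count} yields $c^2\tau\lesssim M(\tau M)^{1/3}$, that is, $c\,\tau^{1/3}\lesssim M^{2/3}$. Put $U_c=0$ when $\tau_{j+1}(c)=0$. We conclude that
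\begin{equation}\label{even}
N_{j+2}\lesssim M^{2/3}\qquad\text{and}\qquad c\dim U_c\lesssim M\ \text{ for all }c.
\end{equation}

It remains to estimate $W_{j+2}$. Let $c_h=2^hN_{j+1}$ for $h\ge0$, and consider a product $\phi_wX_c$ with $w\in E_{j+1}(c)$. If $c\le N_{j+1}$, it lies in $W_{j+1}V_{j+1}$. If $c_h\le c<2c_h$, then by (\ref{mono}) it lies in $\Phi_{j+1}(c_h)V(2c_h)$. Together with (\ref{crude}) this gives
\[
W_{j+2}\subset W_j\Big(V_{j+1}V_{j+1}+\sum_{c_h\le N_{j+2}}U_{c_h}V(2c_h)\Big).
\]
By (\ref{odd}) and (\ref{even}) the space in parentheses has size $M$. Hence $W_{j+2}$ has size $M^2/m^2$. This is (\ref{ind}) for $j+2$, with $M^2$ in place of $M$.

Finally, $N_t\lesssim m^{\alpha_t}$ follows from (\ref{ind}) if $t$ is even, and from (\ref{odd}) if $t$ is odd. \QED

\noindent{\bf Proof of Theorem~\ref{main}.} Write $\cF=S/Q$. The ideal $Q$ contains no linear forms, and by Proposition~\ref{crit} we may assume $Q_{\le t}\ne0$. Apply Proposition~\ref{gin} to $Q_{\le t}$, in coordinates where $L=\ini(Q_{\le t})$. For a suitable $C$ we have $N\le n-\ell$.

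Let $c>N$. Let $f$ be a nonzero form of degree $<t$ in $x_1,\ldots,x_c$, none of whose monomials lies in $L$. No minimal generator of $L$ of degree $\le t$ involves $x_c$, so $x_c\ini(f)\notin L$. By (\ref{revlex}), multiplication by $x_c$ is therefore injective on $S/(Q_{\le t},x_{c+1},\ldots,x_n)$ in degrees $<t$. Thus $x_n,\ldots,x_{n-\ell+1}$ is $t$-regular on $S/Q_{\le t}$, and Proposition~\ref{crit} applies. \QED

Theorem~\ref{main} covers all the situations of Remark~\ref{when}. It has the following counterpart for arbitrary $K$.

\begin{Corollary}
Assume $(A_t)$, and suppose that $R$ contains a field of characteristic zero or greater than $t+1$. Let $K$ be an $\m$-primary ideal of colength $\lambda$ such that $\cR/K\cR$ has at most $m\ge1$ generating relations in degrees $\le t$. Put $m'=m\lambda+\lambda^2$. There is a constant $C$, depending only on $t$, such that $\cR/K\cR$ is Cohen-Macaulay whenever $n-\ell\ge C(m')^{\alpha_{t+1}}(\log_2m')^C$.
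\end{Corollary}
\demo Choose a coefficient field $k\subset R/K$. As a $k[T]$-module, $H=S/Q_{\le t}$ has $\lambda$ generators of degree zero and at most $m\lambda$ relations, of degrees between $1$ and $t$. The trivial extension $B=k[T]\ltimes H(-1)$ is thus defined by at most $m'$ forms of degrees between $2$ and $t+1$. By the preceding proof and Lemma~\ref{prep}$(b)$, a sequence $y$ of $\ell$ general linear forms is $(t+1)$-regular on $B$. Its image in $k[T]$ is a regular sequence, so $H_1(y;H(-1))$ embeds in $H_1(y;B)$. This image is therefore $t$-regular on $H$, and Proposition~\ref{crit} applies. \QED

\section{When does $\cF$ fail to be Cohen-Macaulay?}

In this section $k$ is any infinite field. We show that the exponent in Theorem~\ref{main} is optimal.

\begin{Theorem}\label{sharp}
For every $t\ge2$ there is $\varepsilon>0$ such that, for all large $m$, there exist a one-dimensional Cohen-Macaulay local ring with residue field $k$ and an $\m$-primary ideal $I$ with the following properties:
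\begin{itemize}
\item[$(a)$] $I$ satisfies $(A_t)$ and $\cG$ is Cohen-Macaulay;
\item[$(b)$] $\cF$ has at most $m$ generating relations in degrees $\le t$, and $n-\ell\ge\varepsilon\,m^{\alpha_t}$;
\item[$(c)$] $\cF$ is not Cohen-Macaulay.
\end{itemize}
\end{Theorem}

We first turn a socle element of low degree into such an ideal.

\begin{Lemma}\label{real}
Let $B_0$ be a quotient of $k[x_1,\ldots,x_N]$ by $m$ forms of degrees between $2$ and $t$, and let $q\ne0$ be a socle element of $B_0$ of degree $t-1\ge1$. Then there is an $\m$-primary ideal in a one-dimensional Cohen-Macaulay local ring with residue field $k$ that satisfies $(a)$ and $(c)$ above, has $n-\ell=N+1$, and has at most $m+2$ generating relations of $\cF$ in degrees $\le t$.
\end{Lemma}
\demo Take new variables $v,T$ of degree one and $\epsilon$ of degree zero. Set
\[
B=B_0[v]/\big((vq)+(x_1,\ldots,x_N,v)^{t+1}\big),\qquad B'=B[\epsilon]/(\epsilon^2,\epsilon q),
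\]
and $G=B'[T]/(Tq-\epsilon v^t)$. The elements $q$ and $\epsilon v^t$ are linearly independent and lie in the socle of the finite $k$-algebra $B'$. Hence the ideal $(Tq-\epsilon v^t)$ equals $k[T](Tq-\epsilon v^t)$, and it is a direct summand of the free $k[T]$-module $B'[T]$. So $G$ is finite and free over $k[T]$, and thus Cohen-Macaulay of dimension one.

Let $R$ be the localization of $G$ at its homogeneous maximal ideal, and let $I=G_+R$. Then $\cG\cong G$ and $\cF\cong B[T]/(Tq)$. Therefore $n=N+2$ and $\ell=1$. The relations of $\cF$ in degrees $\le t$ are generated by those of $B_0$ together with $vq$ and $Tq$. We have $I^{t+1}=TI^t$, and a general element of $I$ is a nonzerodivisor, so $(A_t)$ holds. Finally, $q$ is a nonzero socle element of $\cF$. \QED

\begin{Example}\label{exlinear}
{\rm Let $t\ge2$, $B_0=k[x_1,\ldots,x_N]/x_1^{t-1}(x_1,\ldots,x_N)$ and $q=x_1^{t-1}$. The resulting ring $\cF$ has no relations in degrees $<t$ and has $n-\ell+1$ relations of degree $t$. Thus the bound $n-\ell$ in Theorem~\ref{linear}$(i)$, $(ii)$ and the bound in Corollary~\ref{two} are sharp for every value $n-\ell\ge2$.}
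\end{Example}

It remains to find rings $B_0$ with many variables and few equations. We pack several equations into one, in such a way that multiplication by suitable elements separates them again. This device appears in the work of McCullough \cite{Mc} and of Beder et al.\ \cite{Be} on large projective dimension. Here we must also keep the socle degree low. We achieve this by using that only scalars commute with both a cyclic permutation matrix and a diagonal matrix with distinct entries.

\begin{Lemma}\label{pack}
For every $i\ge0$ there is a constant $C_i$ with the following property. For every $N\ge1$ there exist a polynomial ring $Z$ over $k$ in at least $N$ variables and a graded $Z$-module $H$ that has a nonzero socle element of degree $2i$, and is presented by $3^i$ generators of degree zero and at most $C_iN^{1/2^i}$ relations of degrees between $1$ and $2i+1$.
\end{Lemma}
\demo For $i=0$ take $H=k$. Suppose that $H$ has been constructed for $i$, with $M$ relations and socle element $q$. Let $\rho=\lceil\sqrt M\rceil$. Adding zeros if necessary, divide the relations into at most $M/\rho+2i+1$ packets $(p_1,\ldots,p_\rho)$, each consisting of relations of a single degree.

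Adjoin variables $x_a,y_a$ for $a\in{\mathbb Z}/\rho$, and choose distinct scalars $c_a\in k$. Let $H'$ be the module over $Z[x,y]$ with three generators $w,w',w''$ for each generator $w$ of $H$, subject to the relations
\[
x_aw'=c_ax_aw,\quad y_aw'=c_ay_aw,\quad x_aw''=x_{a+1}w,\quad y_{a+1}w''=y_aw,
\]
and to one relation $\sum_ax_ap_a=0$ for each packet.

Computing $x_ay_bw'$ in two ways gives $x_ay_bw=0$ for $a\ne b$. Computing $x_ay_{a+1}w''$ in two ways gives $x_{a+1}y_{a+1}w=x_ay_aw$. Multiplying a packet relation by $y_b$ now yields $x_1y_1p_b=0$. Hence $w\mapsto x_1y_1w$ defines a $Z$-linear map $H\to H'$.

This map is injective. Indeed, $H'$ is bigraded by the degrees in $x$ and in $y$. On the component of bidegree $(1,1)$ the assignments
\[
x_ay_bw\mapsto\delta_{a,b}\,w,\qquad x_ay_bw'\mapsto c_a\delta_{a,b}\,w,\qquad x_ay_bw''\mapsto\delta_{a+1,b}\,w
\]
respect all the relations, and they define a left inverse.

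The image $q'$ of $q$ is therefore nonzero, of degree $2i+2$, and annihilated by the variables of $Z$. Impose the $2\rho$ further relations $x_aq'=y_aq'=0$. They have degree $2i+3$, so $q'$ becomes a nonzero socle element. In all we have used at most $(4\cdot3^i+3)\rho+2i+1$ relations, as required. \QED

\noindent{\bf Proof of Theorem~\ref{sharp}.} By Lemma~\ref{real} it suffices to construct, for every $N$, a ring $B_0$ in at least $N$ variables that is defined by $O(N^{1/\alpha_t})$ forms of degrees between $2$ and $t$ and has a nonzero socle element of degree $t-1$. Here the implied constants depend only on $t$. Write $t=2i+2$ or $t=2i+3$. Let $Z$ and $H$ be as in Lemma~\ref{pack}, with $M\le C_iN^{1/2^i}$ relations and socle element $q$.

If $t=2i+2$, consider $\operatorname{Sym}_Z(H)$ with the generators $w$ of $H$ placed in degree one. There $q$ has degree $t-1$. Factoring out the $3^i$ products $wq$ gives the desired ring, since $1/\alpha_t=2^{-i}$.

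If $t=2i+3$, let $\rho=\lceil M^{1/3}\rceil$ and divide the relations of $H$ into packets of length $\rho$ as before. Adjoin to $Z$ variables $y_a$ and $x_{a,w}$, where $1\le a\le\rho$ and $w$ runs over the generators of $H$. For $p=\sum p_ww$ write $x_a(p)=\sum p_wx_{a,w}$. Factor out the forms
\[
x_{a,w}y_b-\delta_{a,b}\,x_{1,w}y_1,\qquad\text{and}\qquad\sum_ax_a(p_a)\ \text{ for each packet}.
\]
The component of bidegree $(1,1)$ in $x,y$ of the quotient is isomorphic to $H$ as a $Z$-module. Mutually inverse maps are given by $w\mapsto x_{1,w}y_1$ and $x_{a,w}y_b\mapsto\delta_{a,b}\,w$. The image $q'$ of $q$ has degree $t-1$, and it becomes a nonzero socle element after we factor out its products with the $(3^i+1)\rho$ new variables. The number of equations is
\[
O(\rho^2+M/\rho)=O(M^{2/3})=O(N^{1/\alpha_t}),
\]
and their degrees lie between $2$ and $t$. \QED

\begin{Remark}\label{socle}
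{\rm A graded ring with a nonzero socle element of degree $<t$ has no $t$-regular linear form. Suppose that such a ring is defined by $m\ge2$ forms of degrees at least two, over an infinite field of characteristic zero or greater than $t$. The proof of Theorem~\ref{main} shows that its embedding dimension is at most $Cm^{\alpha_t}(\log_2m)^C$, and the rings $B_0$ above attain the exponent. So $\alpha_t$ is also the optimal exponent for the bound on projective dimension in terms of a socle degree, a problem studied in \cite{CD}.}
\end{Remark}

\end{document}
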